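\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\ep}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Ed}{\mathrm{Ed}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\weakstar}{\overset{\ast}{\rightharpoonup}}

\title[Sticky discs and the crystalline perimeter]{A short proof of the $\Gamma$-convergence of the sticky disc energy to the crystalline perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

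\begin{document}

\begin{abstract}
De Luca, Novaga and Ponsiglione proved that configurations of sticky discs with excess energy of surface order converge to polycrystals, and that on single crystals the $\Gamma$-limit of the excess energy is a hexagonal perimeter. We give a short and self-contained proof of both results.

Sorting the bonds by direction into sectors of opening $\pi/3$ splits the bond graph of an arbitrary configuration into three families of chains, and the excess energy is exactly the number of chains. The lower bound follows by summing the increments of a test function along the chains, and the upper bound by averaging over the translations of a lattice.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

At low temperature, particles that attract each other but cannot overlap tend to arrange themselves in a lattice, and the lattice leaves its trace in the surface tension of the resulting crystal. The sticky disc model is one of the few in which both facts can be derived from a pair potential. A configuration is a family of $N$ congruent discs in the plane with disjoint interiors, and its energy $E$ is minus the number of \emph{bonds}, that is, of pairs of tangent discs. A disc touches at most six others, so the \emph{excess energy} $E+3N$ is nonnegative.

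The minimal energy was computed in \cite{Har}, and in \cite{HR} the minimizers were shown to lie on a triangular lattice. Their macroscopic shape was identified in \cite{AFS} as a regular hexagon, by means of a $\Gamma$-convergence result for subsets of the lattice. In \cite{DNP}, De Luca, Novaga and Ponsiglione removed the lattice constraint. They showed that configurations with excess energy of surface order converge to a polycrystal. They also showed that, when the limit has a single orientation, the $\Gamma$-limit is the crystalline perimeter attached to that orientation. These two results are Theorems \ref{comp} and \ref{main} below, and our purpose is to give them a simpler proof.

The difficulty lies in the lower bound, since a configuration converging to a single crystal may be coated with a thin layer of holes and misoriented grains. In \cite{DNP} the energy is first written as a sum over the faces of the bond graph, through a formula of \cite{DLF} involving the Euler characteristic. The faces are then classified by size and by orientation with the help of two small parameters, certain misoriented components are removed, and three kinds of boundary edges are estimated separately. In \cite{DD} the face decomposition is simplified and applied to a square variant of the model. In \cite{FKS} the $\Gamma$-limit is determined for all polycrystals. There the energy of a free surface is computed more easily than in \cite{DNP}, but only after a blow-up, a cut-off construction and a graph-theoretic reduction of a cell problem to subsets of lattices. This strategy is extended to other interactions in \cite{KZ}.

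Our approach does not examine the boundary layer at all. We cut the circle of directions into six half-open arcs of length $\pi/3$, centered at the bond directions $\pm a_1,\pm a_2,\pm a_3$ of the limit crystal. Every particle, however irregular its surroundings, has at most one bond in each arc. Hence the bonds whose direction falls in the arc around $a_k$ form disjoint chains. If $n_k$ is the number of these chains, single points included, then
\[
E+3N=n_1+n_2+n_3\,.
\]
The increments of a test function $\psi$ with $|\psi|\le1$ add up to at most $2$ along each chain. On the other hand, their total is a Riemann sum for the integral of $\nabla\psi\cdot a_k$ over the crystal. This gives the sharp lower bound. For the upper bound we intersect the given set of finite perimeter with a translated lattice, and observe that the mean energy over all translations does not exceed the crystalline perimeter. The proof uses neither Euler's formula nor the non-triangular faces, and it needs no modification of the configuration, no cell formula and no approximation by polygons. We do not address the grain boundary energy found in \cite{FKS}.

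Several ingredients have precedents. For subsets of a fixed lattice it is classical to treat each bond direction separately; see \cite{DP} and the earlier work of Gelli and coauthors quoted there. Formula \eqref{three} for the surface tension appears, up to normalization, in \cite{FKS}. Off the lattice, the closest idea is the stratification of \cite{FK}, used to prove finite crystallization in the square lattice. There missing bonds are counted by almost straight paths, which are kept under control by a three-body potential. The remark on arcs of length $\pi/3$ is the usual proof that the planar kissing number is six. Averaging over translations of a grid is a known device in free discontinuity problems; see \cite{G,C1,C2}. Our compactness proof counts particles with missing bonds as in \cite{DNP,FKS}, compares particles with triangles as in \cite{DNP}, and ends with the standard argument for Caccioppoli partitions \cite[Section 4.4]{AFP}. What appears to be new is that fixed sectors make the splitting by directions exact for \emph{every} configuration, and that this alone yields the lower bound.

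\section{Setting of the problem}

This section fixes the notation, mostly taken from \cite{DNP}, and contains the splitting of the energy. We identify $\R^2$ with $\mathbb C$, and $\ep\to0$ is understood along an arbitrary sequence.

\subsection{The energy}
Let $\ep>0$ be the diameter of the discs. The potential $V_\ep(r)$ equals $+\infty$ for $r<\ep$, $-1$ for $r=\ep$, and $0$ for $r>\ep$. The energy of a finite set $X\subset\R^2$ is
\[
E_\ep(X):=\frac12\sum_{x,y\in X,\ x\ne y}V_\ep(|x-y|)\,.
\]
On the space $\M$ of Radon measures on $\R^2$ we consider the rescaled excess energy
\[
\F_\ep(\mu):=\begin{cases}
\ep\big(E_\ep(X)+3\,\sharp X\big)&\text{if }\mu=\sum_{x\in X}\delta_x\text{ with $X$ finite},\\
+\infty&\text{otherwise}.
\end{cases}
\]
In the notation of \cite{DNP} this is $\ep(\mathcal E_\ep(\mu)+3\mu(\R^2))$. For the rest of the section, $\mu=\sum_{x\in X}\delta_x$ has finite energy, which means that distinct points of $X$ are at distance at least $\ep$.

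\subsection{Bonds and triangular faces}
A \emph{bond} is a pair $\{x,y\}\subset X$ with $|x-y|=\ep$. We write $\Ed$ for the set of bonds and $\deg x$ for the number of bonds containing $x$. The constraint on the distances implies that
\begin{equation}\label{angle}
\text{two bonds with a common endpoint form an angle of at least }\pi/3\,.
\end{equation}
Thus $\deg x\le6$, and if $\deg x=6$ the neighbors of $x$ are the vertices of a regular hexagon. Moreover,
\begin{equation}\label{deg}
\F_\ep(\mu)=\ep\,(3\,\sharp X-\sharp\Ed)=\frac\ep2\sum_{x\in X}(6-\deg x)\,.
\end{equation}

A \emph{triangular face}, or simply a \emph{triangle}, is an open triangle $f$ whose three sides are bonds; its area is $|f|=\frac{\sqrt3}4\ep^2$. We denote by $T$ the set of triangles. A triangle contains no particle and two bonds never cross, since otherwise two particles would be closer than $\ep$. Hence the triangles are pairwise disjoint, each bond is a side of at most two of them, and each particle is a vertex of at most six.

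Let $Y$ be the set of particles with at most five bonds, and let $Z$ be the set of bonds that are sides of fewer than two triangles. A particle outside $Y$ is surrounded by six triangles. So both endpoints of a bond in $Z$ belong to $Y$, whence $2\,\sharp Z\le5\,\sharp Y$. By \eqref{deg},
\begin{equation}\label{defects}
\ep\,\sharp Y\le2\F_\ep(\mu)\,,\qquad \ep\,\sharp Z\le5\F_\ep(\mu)\,.
\end{equation}

\subsection{Orientations}
For $\vartheta\in\R$ and $k=1,2,3$ let
\[
v_{k,\vartheta}:=e^{i(\vartheta+(k-2)\frac\pi3)}\,,\qquad a_{k,\vartheta}:=-i\,v_{k,\vartheta}\,.
\]
The \emph{orientation} $\theta(f)$ of $f\in T$ is the unique $\vartheta\in(\frac\pi3,\frac23\pi]$ such that the sides of $f$ are parallel to $a_{1,\vartheta}$, $a_{2,\vartheta}$, $a_{3,\vartheta}$. We set
\[
\Om_\ep(\mu):=\bigcup_{f\in T}f\,,\qquad \theta_\ep(\mu):=\sum_{f\in T}\theta(f)\chi_f\,.
\]

\subsection{Splitting the energy into chains}\label{chains}
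Fix $\bar\theta\in\R$ and write $a_k:=a_{k,\bar\theta}$. For $k=1,2,3$ define
\begin{gather*}
A_k:=\Big\{\ep e^{it}a_k\,:\,-\frac\pi6<t\le\frac\pi6\Big\}\,,\\
B_k:=\{(x,y)\in X\times X\,:\,y-x\in A_k\}\,,\qquad n_k:=\sharp X-\sharp B_k\,.
\end{gather*}
If $(x,y)\in B_k$, we call $y$ a $k$-successor of $x$, and $x$ a $k$-predecessor of $y$.

\begin{lemma}\label{key}
For each $k$, exactly $n_k$ particles have no $k$-successor, and exactly $n_k$ have no $k$-predecessor. Moreover,
\begin{equation}\label{split}
\F_\ep(\mu)=\ep\,(n_1+n_2+n_3)\,,
\end{equation}
and for every function $\psi:\R^2\to[-1,1]$
\begin{equation}\label{tele}
\sum_{(x,y)\in B_k}\big(\psi(y)-\psi(x)\big)\le2n_k\,.
\end{equation}
\end{lemma}

\begin{proof}
Two vectors of $A_k$ form an angle strictly smaller than $\pi/3$. By \eqref{angle}, each particle has at most one $k$-successor and at most one $k$-predecessor, which gives the first assertion. Consequently, each of the sums $\sum_{(x,y)\in B_k}\psi(y)$ and $\sum_{(x,y)\in B_k}\psi(x)$ is obtained from $\sum_{x\in X}\psi(x)$ by omitting $n_k$ terms, and \eqref{tele} follows. Finally, the six arcs $\pm A_1,\pm A_2,\pm A_3$ partition the circle of radius $\ep$. Hence $\sharp\Ed=\sharp B_1+\sharp B_2+\sharp B_3$, and \eqref{deg} gives \eqref{split}.
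\end{proof}

\subsection{The crystalline perimeter}
As in \cite{DNP}, a set $G\subset\R^2$ has \emph{finite perimeter} if $\chi_G\in BV(\R^2)$; in particular $|G|<\infty$. We denote by $\partial^*G$ its reduced boundary, by $\nu$ the outer normal, and by $\Per(G)=\Ha(\partial^*G)$ the perimeter. The limit energy is
\[
\Per_{\ffi_\vartheta}(G):=\int_{\partial^*G}\ffi_\vartheta(\nu)\ud\Ha\,,\quad\text{where}\quad
\ffi_\vartheta(\eta):=\min\Big\{\sum_{k=1}^3|\lambda_k|\,:\,\eta=\sum_{k=1}^3\lambda_kv_{k,\vartheta},\ \lambda_k\in\R\Big\}\,.
\]
We shall use this norm in the form
\begin{equation}\label{three}
\ffi_\vartheta(\eta)=\frac1{\sqrt3}\sum_{k=1}^3|\eta\cdot a_{k,\vartheta}|\,.
\end{equation}
To check \eqref{three}, note that the unit ball of $\ffi_\vartheta$ is the hexagon with vertices $\pm v_{k,\vartheta}$. Both sides are therefore linear on each of the six cones cut out by the lines $\R v_{k,\vartheta}$. At the vertices the right-hand side equals $\frac1{\sqrt3}(0+\frac{\sqrt3}2+\frac{\sqrt3}2)=1$, and so does the left-hand side.

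\subsection{Preliminaries on $BV$ functions}
We need only the following textbook facts \cite{AFP}. A sequence of sets with bounded areas and perimeters has a subsequence converging in $L^1_{\rm loc}(\R^2)$, and area and perimeter are lower semicontinuous under this convergence. The space $SBV(\R^2)$ is a closed subspace of $BV(\R^2)$. If $G$ has finite perimeter, then $|G|^{1/2}\le\Per(G)$, and for every $h\in\R^2$
\begin{gather}
\int_{\partial^*G}|\nu\cdot h|\ud\Ha=\sup\Big\{\int_G\nabla\psi\cdot h\ud x\,:\,\psi\in C_c^\infty(\R^2),\ |\psi|\le1\Big\}\,,\label{dual}\\
\int_{\R^2}|\chi_G(x+h)-\chi_G(x)|\ud x\le\int_{\partial^*G}|\nu\cdot h|\ud\Ha\,.\label{transl}
\end{gather}
Here \eqref{dual} comes from the Gauss--Green formula. It implies \eqref{transl}, because
\[
\int_{\R^2}\psi(x)\big(\chi_G(x)-\chi_G(x+h)\big)\ud x=\int_0^1\!\!\int_G\nabla\psi(x-th)\cdot h\ud x\ud t\,.
\]

Following \cite{DNP}, we write $g_\ep\weakly g$ in $SBV_{\rm loc}(\R^2)$ if, on every bounded open set, $g_\ep\to g$ in $L^1$ and $\|\nabla g_\ep\|_{L^p}+\Ha(S_{g_\ep})+\|g_\ep\|_{L^\infty}$ stays bounded for some $p>1$. Here $\nabla g_\ep$ is the approximate gradient and $S_{g_\ep}$ is the jump set. The functions $\theta_\ep(\mu)$ are uniformly bounded and have zero approximate gradient. For them, this convergence amounts to $L^1_{\rm loc}$ convergence together with a local bound on the length of the jump set.

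\section{Compactness and $\Gamma$-convergence}

Given a sequence $\{\mu_\ep\}$, we abbreviate $\Om_\ep:=\Om_\ep(\mu_\ep)$ and $\theta_\ep:=\theta_\ep(\mu_\ep)$. The other objects associated with $\mu_\ep$ also carry an index $\ep$.

\subsection{Compactness}

\begin{theorem}[{\cite[Theorem 2.1]{DNP}}]\label{comp}
Let $\{\mu_\ep\}\subset\M$ satisfy $\F_\ep(\mu_\ep)\le C$. Then there are a set $\Om$ of finite perimeter and a function $\theta\in SBV(\R^2)$ such that, along a subsequence,
\begin{itemize}
\item[(i)] $\frac{\sqrt3}2\ep^2\mu_\ep\weakstar\chi_\Om\ud x$\,;
\item[(ii)] $\theta_\ep(\mu_\ep)\weakly\theta$ in $SBV_{\rm loc}(\R^2)$\,.
\end{itemize}
Moreover $\theta=\sum_{j\in J}\theta_j\chi_{\omega_j}$, where $J\subseteq\N$, $\theta_j\in[\frac\pi3,\frac23\pi]$, and $\{\omega_j\}_{j\in J}$ is a Caccioppoli partition of $\Om$, that is, a partition into sets of positive area with $\sum_j\Per(\omega_j)<\infty$.
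\end{theorem}

\begin{proof}
The first two steps apply to the whole sequence and will be used again.

{\it Step 1: bounds on the grains.}
Let $\theta_\ep^1,\theta_\ep^2,\dots$ be the distinct nonzero values of $\theta_\ep$, numbered so that the areas of the sets $\omega_\ep^j:=\{\theta_\ep=\theta_\ep^j\}$ are nonincreasing. We continue this finite list with $\omega_\ep^j:=\emptyset$ and $\theta_\ep^j:=\frac\pi2$. Two triangles with a common side have the same orientation, so only the bonds in $Z_\ep$ contribute to the perimeters of the $\omega_\ep^j$. Each such bond is a side of at most one triangle. By \eqref{defects},
\begin{equation}\label{jump}
\Ha(S_{\theta_\ep})\le\sum_j\Per(\omega_\ep^j)\le\ep\,\sharp Z_\ep\le5C\,.
\end{equation}
The isoperimetric inequality now gives $j\,|\omega_\ep^j|^{1/2}\le\sum_{l\le j}|\omega_\ep^l|^{1/2}\le5C$. Thus
\begin{equation}\label{area}
|\omega_\ep^j|\le25\,C^2j^{-2}\,,\qquad|\Om_\ep|\le50\,C^2\,.
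\end{equation}

{\it Step 2: particles and triangles.}
Let $\psi\in C_c(\R^2)$. Every particle is a vertex of at most six triangles, and of exactly six if it is not in $Y_\ep$. Therefore
\[
\frac{\sqrt3}2\ep^2\sum_{x\in X_\ep}\psi(x)=\sum_{f\in T_\ep}\frac{|f|}3\sum_{x\text{ vertex of }f}\psi(x)+O(\ep^2\,\sharp Y_\ep)=\int_{\Om_\ep}\psi\ud x+o(1)\,,
\]
by \eqref{defects}, \eqref{area} and the uniform continuity of $\psi$. In other words,
\begin{equation}\label{mass}
\tfrac{\sqrt3}2\ep^2\mu_\ep-\chi_{\Om_\ep}\ud x\weakstar0\,.
\end{equation}

{\it Step 3: passage to the limit.}
By \eqref{jump}, \eqref{area} and a diagonal argument, along a subsequence we have $\theta_\ep^j\to\theta_j\in[\frac\pi3,\frac23\pi]$ and $\chi_{\omega_\ep^j}\to\chi_{\omega_j}$ in $L^1_{\rm loc}(\R^2)$ for every $j$. The sets $\omega_j$ are pairwise disjoint up to null sets, and $\sum_j(|\omega_j|+\Per(\omega_j))<\infty$ by lower semicontinuity. Let $J:=\{j:|\omega_j|>0\}$ and $\Om:=\bigcup_{j\in J}\omega_j$. The series $\chi_\Om=\sum_j\chi_{\omega_j}$ and $\theta:=\sum_j\theta_j\chi_{\omega_j}$ converge in the $BV$ norm, so their sums belong to $SBV(\R^2)$. By \eqref{area}, the tails $\sum_{j>m}|\omega_\ep^j|$ tend to zero as $m\to\infty$, uniformly in $\ep$. Hence $\chi_{\Om_\ep}\to\chi_\Om$ and $\theta_\ep\to\theta$ in $L^1_{\rm loc}(\R^2)$. Now (i) follows from \eqref{mass}, and (ii) from \eqref{jump}.
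\end{proof}

\begin{remark}
In \cite{DNP} the range of the $\theta_j$ is written as $(\frac\pi3,\frac23\pi]$. This has to be read with the two endpoints identified, as they describe the same lattice. Indeed, if $X_\ep$ is the part of a triangular lattice with spacing $\ep$ and orientation $\frac\pi3+\ep$ lying in a fixed disc $\Om$, then the energy is bounded and $\theta_\ep\to\frac\pi3\chi_\Om$. We keep real-valued angles and allow both endpoints, here and in the next theorem.
\end{remark}

\subsection{The $\Gamma$-limit}

\begin{theorem}[{\cite[Theorem 2.2]{DNP}}]\label{main}
Let $\Om\subset\R^2$ have finite perimeter and let $\bar\theta\in[\frac\pi3,\frac23\pi]$.
\begin{itemize}
\item[(i)] ($\Gamma$-liminf inequality) If $\{\mu_\ep\}\subset\M$ has properties (i) and (ii) of Theorem \ref{comp} with $\theta=\bar\theta\chi_\Om$, then
\[
\liminf_{\ep\to0}\F_\ep(\mu_\ep)\ge\Per_{\ffi_{\bar\theta}}(\Om)\,.
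\]
\item[(ii)] ($\Gamma$-limsup inequality) Some sequence $\{\mu_\ep\}\subset\M$ with these two properties satisfies
\[
\limsup_{\ep\to0}\F_\ep(\mu_\ep)\le\Per_{\ffi_{\bar\theta}}(\Om)\,.
\]
\end{itemize}
\end{theorem}

\begin{proof}
We use the notation of Subsection \ref{chains} with the given angle $\bar\theta$.

{\it Proof of (i).}
We may assume that the lower limit is a finite limit and that $\F_\ep(\mu_\ep)\le C$. Fix $k\in\{1,2,3\}$. The sides of a triangle $f\in T_\ep$, taken in both directions, give six equally spaced vectors on the circle of radius $\ep$. Hence exactly one directed side $(x_f,y_f)$ of $f$ belongs to $B_{k,\ep}$. Set
\[
\tau_f:=\frac{y_f-x_f}\ep\,,\qquad\tau_\ep:=\sum_{f\in T_\ep}\tau_f\chi_f\,.
\]
Among the six side directions of $f$, which include $a_{k,\theta(f)}$, none is closer to $a_k$ than $\tau_f$. Thus $|\tau_f-a_k|\le|\theta(f)-\bar\theta|$, and consequently
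\[
|\tau_\ep-a_k\chi_\Om|\le|\theta_\ep-\bar\theta\chi_\Om|\qquad\text{in }\R^2
\]
(on $\Om_\ep\triangle\Om$ the left-hand side is $1$ and the right-hand side is at least $\frac\pi3$). It follows that
\begin{equation}\label{tau}
\tau_\ep\to a_k\chi_\Om\qquad\text{in }L^1_{\rm loc}(\R^2;\R^2)\,.
\end{equation}

Let $\psi\in C_c^\infty(\R^2)$ with $|\psi|\le1$. The increment of $\psi$ along a bond is $O(\ep)$, and every bond outside $Z_\ep$ is a side of exactly two triangles. Therefore \eqref{tele} gives
\begin{align*}
\ep\,n_{k,\ep}&\ge\frac\ep2\sum_{(x,y)\in B_{k,\ep}}\big(\psi(y)-\psi(x)\big)\\
&=\frac\ep4\sum_{f\in T_\ep}\big(\psi(y_f)-\psi(x_f)\big)+O(\ep^2\,\sharp Z_\ep)\\
&=\frac1{\sqrt3}\int_{\R^2}\nabla\psi\cdot\tau_\ep\ud x+O(\ep\,|\Om_\ep|)+O(\ep^2\,\sharp Z_\ep)\,,
\end{align*}
with constants depending only on $\psi$. In the last line we used that $|f|=\frac{\sqrt3}4\ep^2$ and that $\psi(y_f)-\psi(x_f)=\ep\nabla\psi(x)\cdot\tau_f+O(\ep^2)$ for all $x\in f$. Both error terms are $O(\ep)$, by \eqref{area} and \eqref{defects}. We let $\ep\to0$ using \eqref{tau}, and then take the supremum over $\psi$ using \eqref{dual}. This yields
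\[
\liminf_{\ep\to0}\ep\,n_{k,\ep}\ge\frac1{\sqrt3}\int_{\partial^*\Om}|\nu\cdot a_k|\ud\Ha\,.
\]
Summing over $k$, we obtain (i) from \eqref{split} and \eqref{three}.

\medskip
{\it Proof of (ii).}
Suppose first that $\bar\theta>\frac\pi3$, and fix a Borel representative of $\Om$. Let $L:=\ep(\Z a_1+\Z a_2)$, the triangular lattice whose shortest vectors are $\pm\ep a_1,\pm\ep a_2,\pm\ep a_3$. Let $Q$ be a fundamental parallelogram of $L$, and let $\langle\,\cdot\,\rangle$ denote the mean value over $z\in Q$. Since $|Q|=\frac{\sqrt3}2\ep^2$, every Borel function $g\ge0$ satisfies
\begin{equation}\label{mean}
\Big\langle\sum_{x\in z+L}g(x)\Big\rangle=\frac2{\sqrt3\,\ep^2}\int_{\R^2}g\ud x\,.
\end{equation}
In particular, $X^z:=\Om\cap(z+L)$ is finite for almost every $z$. Let $\mu^z:=\sum_{x\in X^z}\delta_x$. The only possible $k$-successor of $x\in X^z$ is $x+\ep a_k$. Counting the particles without a successor and those without a predecessor, we get from Lemma \ref{key}
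\[
\F_\ep(\mu^z)=\frac\ep2\sum_{k=1}^3\ \sum_{x\in z+L}|\chi_\Om(x+\ep a_k)-\chi_\Om(x)|\,.
\]
By \eqref{mean}, \eqref{transl} and \eqref{three},
\begin{equation}\label{meanen}
\big\langle\F_\ep(\mu^z)\big\rangle\le\frac1{\sqrt3}\sum_{k=1}^3\int_{\partial^*\Om}|\nu\cdot a_k|\ud\Ha=\Per_{\ffi_{\bar\theta}}(\Om)\,.
\end{equation}

The set $\Om_\ep(\mu^z)$ is the union of those triangles of $z+L$ whose three vertices lie in $\Om$. So if a point $p\in\Om_\ep(\mu^z)\triangle\Om$ lies in a triangle of $z+L$, some vertex $x$ of that triangle satisfies $\chi_\Om(x)\ne\chi_\Om(p)$. Hence
\[
|\Om_\ep(\mu^z)\triangle\Om|\le d(z):=\sum_{x\in z+L}\int_{\{|h|<\ep\}}|\chi_\Om(x+h)-\chi_\Om(x)|\ud h\,.
\]
By \eqref{mean} and \eqref{transl} again, $\langle d\rangle\le\frac{2\pi}{\sqrt3}\,\ep\,\Per(\Om)\le4\ep\,\Per(\Om)$. Together with \eqref{meanen}, this allows us to choose $z=z_\ep$ such that $X^z$ is finite and $\mu_\ep:=\mu^{z}$ satisfies
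\begin{equation}\label{choice}
\F_\ep(\mu_\ep)+\ep^{-1/2}\,|\Om_\ep\triangle\Om|\le\Per_{\ffi_{\bar\theta}}(\Om)+4\sqrt\ep\,\Per(\Om)\,.
\end{equation}
Both terms on the left are nonnegative, so we obtain the required upper bound and also $|\Om_\ep\triangle\Om|\to0$. Since $\theta_\ep=\bar\theta\chi_{\Om_\ep}$, properties (i) and (ii) of Theorem \ref{comp} follow from \eqref{mass} and \eqref{jump}.

If $\bar\theta=\frac\pi3$, we use \eqref{choice} with $\bar\theta+\ep$ in place of $\bar\theta$. We conclude in the same way, because $\vartheta\mapsto\Per_{\ffi_\vartheta}(\Om)$ is continuous by \eqref{three}.
\end{proof}

\end{document}
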